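\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}
\usepackage[paper=a4paper,margin=2.5cm]{geometry}

\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\WF}{\mathcal{WF}}
\newcommand{\Pk}{\mathcal{P}_k}
\newcommand{\G}{\mathcal{G}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the Gaussian approximation\\ of wide neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eldan, Mikulincer and Schramm bounded the transportation distance, in the uniform norm on the sphere, between a random two-layered network with polynomial activation and a Gaussian process. We give a short and self-contained proof of their theorem. Writing the network in an orthonormal basis removes the need for covariance estimates. The high-dimensional central limit theorem, which they import, is then derived from an exact formula for the conditional mean of a random sign. The argument improves the rate in the width $k$ from $k^{-1/6}$ to $k^{-1/2}$, and extends to general activations.
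\end{abstract}

\section{Introduction}
A wide neural network with independent random weights behaves like a Gaussian process. This observation of Neal \cite{neal} underlies much of the theory of over-parameterized models, and it is natural to ask how wide the network has to be. Eldan, Mikulincer and Schramm \cite{ems} gave an answer in a space of functions, so that their bound controls all inputs at once.

Their proof represents a polynomial network by a sum of independent random tensors. It bounds the top eigenvalue of the covariance by induction on the degree, discards the small eigenvalues, and applies the Wasserstein central limit theorem (CLT) of Bonis \cite{bonis} to what remains. The last step contains most of the difficulty. Bonis's theorem is proved through an infinite expansion in Hermite tensors, whose terms are estimated after truncating the summands. The recent sharp version of Fang, Su, Wang and Wang \cite{fang} uses such an expansion too, together with the F\"ollmer process.

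Faster rates have since been found for related models. Klukowski \cite{klukowski} obtained the rate $k^{-1/2}$ in $L^2$ for inner weights on a sphere, by constructing a Stein kernel for spherical harmonics. Wiederhold, Ayday and Ghoshdastidar \cite{wag} obtained it in the uniform norm for Gaussian output weights, which make the network conditionally Gaussian. For deep networks see \cite{bgrs,favaro}. We keep the model of \cite{ems}, in which the output weights are random signs. The proof has two parts:
\begin{itemize}
\item We expand the network in orthonormal polynomials of the weights. The resulting random vector is isotropic by construction, and its Euclidean norm controls the uniform norm of the network.
\item We prove the required CLT directly. The conditional mean of a sign observed in Gaussian noise is a hyperbolic tangent. This closed formula takes the place of the Hermite expansion and the truncation, and it leaves a single variance computation.
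\end{itemize}

Several ingredients are borrowed. The reduction to finite dimensions and the treatment of general activations follow \cite{ems}, and orthonormal features appear in \cite{klukowski}. Lemma \ref{lem:speed} is a form of an estimate of Otto and Villani \cite{ov}. Exploiting it by adding a term of conditional mean zero is the strategy of \cite{bonis}, and Bessel's inequality is put to the same use in \cite{fang}. The hyperbolic tangent formula is classical, and is known for spin systems as Callen's identity \cite{callen}. Our contribution is its use in proving the CLT. The \emph{statement} of that CLT (Theorem \ref{thm:clt}) is not new, since it follows from \cite{fang}. None of the results of these papers is assumed in our proofs.

\paragraph{Organization:} Section \ref{sec:background} fixes notation and proves a lemma on transportation distances. The theorems are stated in Section \ref{sec:results}. Section \ref{sec:poly} treats polynomial activations, and Section \ref{sec:general} deduces the general case.

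\section{Background}\label{sec:background}
Fix $n\geq2$. Let $w,w_1,\dots,w_k$ be standard Gaussian vectors in $\RR^n$ and let $s,s_1,\dots,s_k$ be uniform signs, all independent. The network of width $k$ with activation $\sigma:\RR\to\RR$ is
$$\Pk\sigma(x):=\frac{1}{\sqrt k}\sum_{i=1}^k s_i\,\sigma(w_i\cdot x),\qquad x\in\Sph.$$
As in \cite{ems}, two processes on the sphere are compared through
$$\WF_\infty(\mathcal P,\mathcal P'):=\inf\EE\sup_{x\in\Sph}|\mathcal P(x)-\mathcal P'(x)|,\qquad
\WF_2^2(\mathcal P,\mathcal P'):=\inf\int_{\Sph}\EE|\mathcal P(x)-\mathcal P'(x)|^2dx,$$
where the infima run over couplings and $dx$ is the uniform probability measure.

Let $\gamma$ be the standard Gaussian measure on $\RR$, and let $h_0,h_1,\dots$ be the Hermite polynomials, normalized to form an orthonormal basis of $L^2(\gamma)$. They are given by $h_m(x)=\EE(x+\mathrm{i}g)^m/\sqrt{m!}$, with $g\sim\gamma$.

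We write $|\cdot|$ for the Euclidean norm and $\|X\|_q:=(\EE|X|^q)^{1/q}$. A random vector $X$ is \emph{isotropic} if $\EE[XX^T]=\mathrm{Id}$, and \emph{symmetric} if $-X$ has the same law as $X$. The Wasserstein metric $\W_2(X,G)$ is the minimum of $\|X-G\|_2$ over couplings (see \cite[Chapters 4 and 6]{villani}). When we \emph{couple $G$ optimally to $X$}, we draw $G$ from its conditional law given $X$ in a minimizing coupling, using fresh randomness. Given $X$, the vector $G$ is then independent of all previously defined variables.

The following lemma measures the distance to the Gaussian along a path. Its point is that only the conditional mean of the velocity matters.

\begin{lemma}\label{lem:speed}
Let $S$ be an isotropic vector in $\RR^N$, let $Z$ be an independent standard Gaussian, and set $X_t:=(Z+tS)/\sqrt{1+t^2}$. Let $T>0$, and suppose that $\|\EE[S-tZ\,|\,X_t]\|_2\leq b(t)$ on $[0,T]$ for a continuous function $b$. Then
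$$\W_2(S,Z)\leq\int_0^T\frac{b(t)}{(1+t^2)^{3/2}}\,dt+\frac{\sqrt N}{T}.$$
\end{lemma}
\begin{proof}
The velocity is $\dot X_t=(S-tZ)/(1+t^2)^{3/2}$, so $\|\dot X_t\|_2=\sqrt N/(1+t^2)$. Hence $\|S-X_T\|_2\leq\sqrt N/T$, and $\rho(t):=\W_2(X_t,Z)$ is Lipschitz with $\rho(0)=0$. It therefore suffices to show that $\rho'(t)\leq\|\EE[\dot X_t|X_t]\|_2$ at every $t>0$ where $\rho$ is differentiable.

If $\rho(t)=0$, then $t$ is a minimum and $\rho'(t)=0$. Otherwise, couple a standard Gaussian $G$ optimally to $X_t$. As $h\downarrow0$,
$$\rho(t+h)^2\leq\|X_{t+h}-G\|_2^2=\rho(t)^2+2h\,\EE\langle\dot X_t,X_t-G\rangle+O(h^2).$$
By conditional independence, $\dot X_t$ may be replaced by $\EE[\dot X_t|X_t]$ in the middle term. The Cauchy--Schwarz inequality now gives $2\rho(t)\rho'(t)\leq2\rho(t)\|\EE[\dot X_t|X_t]\|_2$.
\end{proof}

\section{Results}\label{sec:results}
Our goal is the main theorem of \cite{ems}.

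\begin{theorem}[Eldan, Mikulincer and Schramm]\label{thm:ems}
For every polynomial $p(x)=\sum_{m=0}^da_mx^m$ of degree $d\geq1$, some Gaussian process $\G$ on $\Sph$ satisfies
$$\WF_\infty^2(\Pk p,\G)\leq C_d\max_m|a_m|^2\left(\frac{n^{5d-\frac12}}{k}\right)^{\frac13},$$
with $C_d\leq d^{Cd}$ for a numerical constant $C$.
\end{theorem}

We obtain it, with $C=8$, from a stronger estimate. Let $\G_p$ be the centered Gaussian process with covariance $\EE[p(w\cdot x)p(w\cdot y)]$, which is Neal's limit.

\begin{theorem}\label{thm:poly}
Let $p$ be a polynomial of degree at most $d$, and let $N=\binom{n+d}{d}$. There is a coupling for which
$$\EE\sup_{x\in\Sph}|\Pk p(x)-\G_p(x)|^2\leq\|p\|_{L^2(\gamma)}^2\min\left\{2N,\ \frac{100\cdot144^dN^2}{k}\right\}.$$
\end{theorem}

The power of $k$ is optimal, since $\Pk1$ takes its values in a lattice of spacing $2/\sqrt k$.

For a general $\sigma\in L^2(\gamma)$, write $\sigma=\sum_m\hat\sigma_mh_m$ and $R_\sigma(r):=\sum_{m>r}\hat\sigma_m^2$.

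\begin{theorem}\label{thm:general}
For every $\sigma\in L^2(\gamma)$ and every $k$, some Gaussian process $\G$ on $\Sph$ satisfies
$$\WF_2(\Pk\sigma,\G)\leq\frac{10\max_m|\hat\sigma_m|}{k^{1/4}}+R_\sigma\left(\frac{\log k}{24\log n}\right)^{1/2}.$$
\end{theorem}

After squaring, this improves the bound proved in \cite[Section 5]{ems}: the factor $k^{-1/6}$ becomes $k^{-1/2}$, and a $\log\log k$ disappears from the argument of $R_\sigma$. Squaring puts a factor $2$ in front of $R_\sigma$. The proof in \cite{ems} also produces a constant there, although the statement does not display it.

\begin{remark}
The paper \cite{ems} has a separate bound for $p(x)=x^d$, namely $\WF^2_\infty\leq d^{Cd}n^{2.5d-1.5}/k$. Theorem \ref{thm:poly} gives $d^{Cd}n^{2d}/k$, which implies it for $d\geq3$. For $d=1$ the network is exactly Gaussian. We do not recover the power of $n$ in that bound when $d=2$.
\end{remark}

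\section{Polynomial processes}\label{sec:poly}
Throughout this section, $p$ has degree at most $d$ and
\begin{equation}\label{eq:N}
N=\binom{n+d}{d}\leq(n+1)^d\leq(3n/2)^d.
\end{equation}

\subsection{The embedding}
For a multi-index $I=(I_1,\dots,I_n)$ and $u\in\RR^n$, let $h_I(u):=\prod_jh_{I_j}(u_j)$. The $N$ functions $h_I$ with $\sum_jI_j\leq d$ form a basis of the polynomials of degree at most $d$, orthonormal for the law of $w$. Collect them in a vector $\Phi(u)\in\RR^N$, and set
$$Y:=s\,\Phi(w),\qquad S:=\frac1{\sqrt k}\sum_{i=1}^ks_i\Phi(w_i).$$
Then $Y$ is symmetric and isotropic. Expanding the polynomial $u\mapsto p(u\cdot x)$ in this basis gives $p(u\cdot x)=\langle\Phi(u),c(x)\rangle$, with coefficients $c(x)\in\RR^N$ that are polynomial in $x$. For $x\in\Sph$ we have $w\cdot x\sim\gamma$, so by Parseval's identity
\begin{equation}\label{eq:embed}
\Pk p(x)=\langle S,c(x)\rangle,\qquad|c(x)|=\|p\|_{L^2(\gamma)}.
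\end{equation}
The only further information we need about $Y$ is a moment bound.

\begin{lemma}\label{lem:moment}
$\|Y\|_{12}^2\leq12^dN$.
\end{lemma}
\begin{proof}
Let $g,g'\sim\gamma$ be independent, so that $g^2+g'^2$ is exponential with mean $2$. By the formula for $h_m$ and Jensen's inequality,
$$\EE\,h_m(g)^{12}\leq\frac{\EE(g^2+g'^2)^{6m}}{(m!)^6}=2^{6m}\frac{(6m)!}{(m!)^6}\leq2^{6m}6^{6m}.$$
Thus $\|h_m(g)\|_{12}^2\leq12^m$. The coordinates of $w$ are independent, so $\|h_I(w)\|_{12}^2\leq12^d$. Finally, $\|Y\|_{12}^2=\|\sum_Ih_I(w)^2\|_6\leq\sum_I\|h_I(w)\|_{12}^2$.
\end{proof}

\subsection{A CLT for symmetric vectors}
In this subsection $Y$ is any symmetric isotropic vector in $\RR^N$ with $\beta:=\|Y\|_{12}<\infty$. We let $S=\frac1{\sqrt k}\sum_{i=1}^kY_i$ be a normalized sum of independent copies of $Y$, and let $Z$ be an independent standard Gaussian.

\begin{theorem}\label{thm:clt}
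$\W_2(S,Z)\leq10\beta^2/\sqrt k$.
\end{theorem}

To apply Lemma \ref{lem:speed}, we must show that $S$ and $tZ$ have nearly the same conditional mean given $X_t$. The next identity lets us multiply each summand of $S$ by a small factor without changing that mean.

\begin{lemma}\label{lem:tanh}
Fix $t\geq0$, and let $\eps:=t/\sqrt k$ and $U_i:=\eps\langle Y_i,Z\rangle+\eps^2|Y_i|^2$. Then
$$\EE[Y_i\,|\,X_t]=\EE[Y_i\tanh U_i\,|\,X_t].$$
\end{lemma}
\begin{proof}
Let $V:=Z+\eps Y_i$, so that $U_i=\eps\langle Y_i,V\rangle$. If $\mu$ is the law of $Y$, then the conditional law of $Y_i$ given $V=v$ is proportional to $e^{\eps\langle y,v\rangle-\eps^2|y|^2/2}\mu(dy)$. Since $e^u(1-\tanh u)=1/\cosh u$,
$$\EE[Y_i(1-\tanh U_i)\,|\,V=v]\ \propto\ \int\frac{y\,e^{-\eps^2|y|^2/2}}{\cosh(\eps\langle y,v\rangle)}\,\mu(dy)=0,$$
because the integrand is odd and $\mu$ is symmetric. The vectors $(Y_j)_{j\neq i}$ are independent of $(Y_i,V)$, so the conditional mean remains zero when we condition on them as well. Together with $V$, they determine $X_t$.
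\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Let $T:=\sqrt k/\beta$ and fix $t\leq T$, so that $\eps\beta\leq1$. By Lemma \ref{lem:tanh} and Jensen's inequality,
$$\|\EE[S-tZ\,|\,X_t]\|_2\leq\|A\|_2,\qquad A:=\frac1{\sqrt k}\sum_{i=1}^k\big(Y_i\tanh U_i-\eps Z\big).$$
Given $Z$, the summands of $A$ are independent and identically distributed. Isotropy and symmetry give $\EE[Y_1U_1|Z]=\eps Z$, so their conditional mean is
$$B:=\EE[Y_1(\tanh U_1-U_1)\,|\,Z].$$
Their conditional variance is that of $Y_1\tanh U_1$, and therefore
$$\|A\|_2^2\leq\|Y_1\tanh U_1\|_2^2+k\|B\|_2^2.$$

We bound both terms through $\|U_1\|_6$. Given $Y_1$, the variable $\langle Y_1,Z\rangle$ is a centered Gaussian of variance $|Y_1|^2$, so
$$\|U_1\|_6\leq15^{1/6}\eps\beta+\eps^2\beta^2\leq2.6\,\eps\beta.$$
For the first term, $|\tanh u|\leq|u|$ and H\"older's inequality give
$$\|Y_1\tanh U_1\|_2\leq\|Y_1\|_3\|U_1\|_6\leq3\eps\beta^2.$$
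For the second, the coordinates of $Y_1$ are orthonormal given $Z$. Bessel's inequality yields $|B|^2\leq\EE[(\tanh U_1-U_1)^2|Z]$, and since $|\tanh u-u|\leq|u|^3/3$,
$$\|B\|_2\leq\tfrac13\|U_1\|_6^3\leq6\eps^3\beta^3.$$

Hence Lemma \ref{lem:speed} applies with $b(t)=3t\beta^2/\sqrt k+6t^3\beta^3/k$. Using $\int_0^\infty t(1+t^2)^{-3/2}dt=1$, $t^3\leq(1+t^2)^{3/2}$ and $\sqrt N=\|Y\|_2\leq\beta$, we conclude that
\[
\W_2(S,Z)\leq\frac{3\beta^2}{\sqrt k}+\frac{6\beta^3T}{k}+\frac{\beta}{T}=\frac{10\beta^2}{\sqrt k}.\qedhere
\]
\end{proof}

\subsection{From vectors to processes}
\begin{proof}[Proof of Theorem \ref{thm:poly}]
Return to $Y=s\Phi(w)$, and couple a standard Gaussian $G$ in $\RR^N$ optimally to $S$. The process $\langle G,c(x)\rangle$ is centered and Gaussian, with covariance $\langle c(x),c(y)\rangle=\EE[p(w\cdot x)p(w\cdot y)]$. We take it as $\G_p$. By \eqref{eq:embed},
$$\EE\sup_{x\in\Sph}|\Pk p(x)-\G_p(x)|^2\leq\|p\|_{L^2(\gamma)}^2\,\W_2^2(S,G).$$
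The independent coupling shows that $\W_2^2(S,G)\leq2N$. Theorem \ref{thm:clt} and Lemma \ref{lem:moment} show that $\W_2^2(S,G)\leq100\cdot144^dN^2/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ems}]
Apply $\min\{a,b\}\leq(a^2b)^{1/3}$ in Theorem \ref{thm:poly}. By Jensen's inequality and \eqref{eq:N},
$$\WF_\infty^2(\Pk p,\G_p)\leq\|p\|_{L^2(\gamma)}^2\left(\frac{400\cdot144^dN^4}{k}\right)^{\frac13}\leq8\cdot9^d\,\|p\|_{L^2(\gamma)}^2\left(\frac{n^{4d}}{k}\right)^{\frac13}.$$
We have $4d\leq5d-\frac12$. Also $\int x^{2m}d\gamma\leq(2d-1)!!\leq d^d$ for $m\leq d$, so $\|p\|_{L^2(\gamma)}^2\leq(d+1)^2d^d\max_m|a_m|^2$. This gives the bound with $C_d=8\cdot9^d(d+1)^2d^d$, which is at most $d^{8d}$ for $d\geq2$.\footnote{For $d=1$ this is a numerical constant, while $C_d\leq d^{Cd}$ literally asks for $C_1=1$. That also holds. Here $\Pk p(x)=a_0\bar s+a_1Z\cdot x$, where $\bar s=k^{-1/2}\sum s_i$, and $Z=k^{-1/2}\sum s_iw_i$ is a standard Gaussian independent of $\bar s$. So $\WF_\infty^2\leq a_0^2\W_2^2(\bar s,g)$ with $g\sim\gamma$. Theorem \ref{thm:clt} bounds $\W_2^2(\bar s,g)$ by $100/k$. Realizing the $s_i$ as signs of independent Gaussians bounds it by $\EE(|g|-1)^2<0.41$. Hence it is at most $(17/k)^{1/3}\leq(n^{9/2}/k)^{1/3}$.}
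\end{proof}

\section{General activations}\label{sec:general}
Theorem \ref{thm:poly} depends on $p$ only through its degree and its norm in $L^2(\gamma)$, so it applies directly to a partial sum of the Hermite series.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $r:=\log k/(24\log n)$, $d:=\lfloor r\rfloor$ and $p:=\sum_{m=0}^d\hat\sigma_mh_m$. Build $\Pk\sigma$ and $\Pk p$ from the same weights. The signs are independent and centered, so for each $x\in\Sph$,
$$\EE|\Pk\sigma(x)-\Pk p(x)|^2=\|\sigma-p\|_{L^2(\gamma)}^2=R_\sigma(r).$$
Let $M:=\max_m|\hat\sigma_m|$, so that $\|p\|_{L^2(\gamma)}\leq\sqrt{d+1}\,M\leq2^{d/2}M$. Take $\G_p$ as in the proof of Theorem \ref{thm:poly}. The triangle inequality in $L^2$ gives
$$\WF_2(\Pk\sigma,\G_p)\leq R_\sigma(r)^{1/2}+\frac{10M\,(12\sqrt2)^dN}{\sqrt k}.$$
By \eqref{eq:N} and $n\geq2$, we have $(12\sqrt2)^dN\leq(26n)^d\leq n^{6d}\leq k^{1/4}$.
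\end{proof}

\begin{remark}
Bounds for specific activations follow by inserting the decay of $R_\sigma$. For the hyperbolic tangent, the estimate $R_{\tanh}(r)\leq Ce^{-c\sqrt r}$ from \cite[Section 5.2]{ems} gives $\WF_2^2\leq C'\exp(-c'\sqrt{\log k/\log n})$. For the ReLU $\psi$, the coefficients $\hat\psi_m$ vanish for odd $m>1$, and $\hat\psi_m^2$ is of order $m^{-5/2}$ for even $m$ \cite[Section 4]{klukowski}. So $R_\psi(r)$ is of order $r^{-3/2}$, and $\WF_2^2\leq C(\log n/\log k)^{3/2}$ for $k\geq2$. The ReLU bound stated in \cite{ems} has exponent $2$. It rests on the estimate $R_\psi(d)\leq d^{-2}$, which conflicts with these asymptotics, and we do not claim it.
\end{remark}

\end{document}
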